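\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ex}{\mathbb{E}}

\title{Short proofs of the lower bounds for graph reconstruction with maximal independent set queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Michel and Scott proved that reconstructing an $n$-vertex graph of maximum degree $\Delta$ from maximal independent set queries takes $\Omega(\Delta^2\log(n/\Delta)/\log\Delta)$ randomised adaptive queries, $\Omega(\Delta^2\log(n/\Delta))$ randomised non-adaptive queries, and $\Omega(\min\{n^2,\Delta^3\log n/\log\Delta\})$ deterministic non-adaptive queries. We give short, self-contained proofs of these bounds and of their bound for cover-free families.

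The method is to sort the queries by their intersection with a fixed set and apply the pigeonhole principle. It also shows that both non-adaptive bounds hold when the hidden graph is known to be a star.
\end{abstract}

\section{Introduction}

Suppose that we know the vertex set $V$ of a graph $G$ and want to learn its edges. A \emph{maximal independent set query} names a set $Q\subseteq V$, and an oracle replies with a maximal independent set of $G[Q]$ of its own choosing. This model is due to Konrad, O'Sullivan, and Traistaru \cite{KOT25}, and it strengthens the older model in which the oracle only says whether $Q$ is independent \cite{AC08,AB19}. The basic question is the following.
\begin{quote}
How many queries does it take to learn an $n$-vertex graph whose degrees are at most $\Delta$?
\end{quote}
The answer depends on whether the algorithm may use randomness, and on whether it is \emph{adaptive}, meaning that it may see the earlier replies before choosing a query. The best lower bounds that we know of are those of Michel and Scott \cite{MS25}. In this paper we reprove them for the full range of parameters, using no earlier results.

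\textbf{Randomised algorithms.} With high probability, $\cO(\Delta^2\log n)$ random non-adaptive queries determine the graph \cite{KOT25}. Michel and Scott established two lower bounds that come close to this.

\begin{theorem}[Michel and Scott]\label{thm:adaptive}
Let $\Delta\ge2$. If a randomised adaptive algorithm makes at most $t$ queries and succeeds with probability at least $1/2$ on each graph of maximum degree $\Delta$, then
\[
t=\Omega\left(\frac{\Delta^2\log(n/\Delta)}{\log\Delta}\right).
\]
\end{theorem}

\begin{theorem}[Michel and Scott]\label{thm:nonadaptive}
If a randomised non-adaptive algorithm makes at most $t$ queries and succeeds with probability at least $1/2$ on each graph of maximum degree $\Delta$, then
\[
t=\Omega\left(\Delta^2\log(n/\Delta)\right).
\]
\end{theorem}

Their proof of Theorem~\ref{thm:adaptive} counts the possible replies on graphs made of a clique and an independent set. For Theorem~\ref{thm:nonadaptive}, they place the clique at random, join it to a second random set, estimate the expected logarithm of the number of replies by optimising over the size of a query, and apply Markov's inequality.

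We obtain both theorems from one counting lemma. For Theorem~\ref{thm:adaptive} the idea is still theirs, and we only simplify the count so that it needs no binomial estimates and no separate case for large $\Delta$. For Theorem~\ref{thm:nonadaptive} we replace their construction by a star whose centre $u$ lies in a fixed set $K$. Only queries with $Q\cap K=\{u\}$ carry information, and no query has this property for two different $u$. Abasi and Bshouty \cite{AB19} used such stars in the same way for independent set queries. Our observation is that, on a star, the stronger oracle can avoid revealing anything more.

\textbf{Deterministic algorithms.} Without randomness, $\cO(\Delta^3\log n)$ non-adaptive queries are enough \cite{KOT25}, and this cannot be improved by much.

\begin{theorem}[Michel and Scott]\label{thm:deterministic}
Let $\Delta\ge2$. If a deterministic non-adaptive algorithm makes $t$ queries and succeeds on each graph of maximum degree $\Delta$, then
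\[
t=\Omega\left(\min\left\{n^2,\frac{\Delta^3\log n}{\log\Delta}\right\}\right).
\]
\end{theorem}

The difficulty here lies in a problem about set systems. A family of sets is \emph{$(w,r)$-cover-free} if no intersection of $w$ of its members is contained in a union of at most $r$ other members. Write $t(n,w,r)$ for the size of the smallest ground set that carries such a family with $n$ members. Lower bounds for $w=1$ are due to D'yachkov and Rykov \cite{DR82}, Ruszink\'o \cite{R94}, and F\"uredi \cite{F96}. After work on larger $w$ in \cite{E96,SWZ00,MW04,AB16}, the following bound was proved in \cite{MS25}.\footnote{We write $\log(r+1)$ in place of $\log r$ so that the statement makes sense for $r=1$.}

\begin{theorem}[Michel and Scott]\label{thm:coverfree}
For every fixed $w\ge1$ and all $1\le r<n$,
\[
t(n,w,r)=\Omega\left(\min\left\{n^w,\frac{r^{w+1}\log n}{\log(r+1)}\right\}\right).
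\]
\end{theorem}

The proof in \cite{MS25} has three ingredients: F\"uredi's theorem for $w=1$, a random reduction to that theorem when $r=\cO(\sqrt n)$, and a second random argument when $r=\Omega(\sqrt n)$. We replace all three by a single pigeonhole argument, Lemma~\ref{lem:half}, which treats every $w$ and $r$ alike and includes the case $w=1$. It builds on the method of own subsets of Erd\H{o}s, Frankl, and F\"uredi \cite{EFF85,F96}, in which a member of the family is identified by a few of its elements. We use this to identify $w$ members at once. The step of covering leftover elements by extra members also occurs in \cite{AB16,MS25}, and the averaging is in the spirit of Engel \cite{E96}.

Section~\ref{sec:coverfree} contains the proof of Theorem~\ref{thm:coverfree}, and Section~\ref{sec:deterministic} that of Theorem~\ref{thm:deterministic}. Theorems~\ref{thm:adaptive} and~\ref{thm:nonadaptive} are proved in Section~\ref{sec:randomised}, which can be read on its own. Section~\ref{sec:open} discusses the remaining gaps.

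\textbf{Notation.} Throughout, $|V|=n\ge4$ and $1\le\Delta<n$, and logarithms are to base $2$. Implied constants depend at most on $w$. As in \cite{KOT25,MS25}, maximum degree $\Delta$ means that all degrees are at most $\Delta$, and an algorithm has to succeed against every valid oracle. A \emph{star} is a graph on $V$ with a vertex that lies in all of its edges; isolated vertices are allowed.

\section{Cover-free families}\label{sec:coverfree}

It is convenient to work with the standard dual notion (see \cite{W06}). A family $\cQ$ of subsets of $V$ is \emph{$(w,r)$-disjunct} if, for all disjoint $A,B\subseteq V$ with $|A|=w$ and $|B|\le r$, some $Q\in\cQ$ contains $A$ and avoids $B$. We show that in a small disjunct family, many $w$-sets have a short description.

\begin{lemma}\label{lem:half}
Let $n\ge2w$ and $1\le r<n$, and let $\cQ$ be a $(w,r)$-disjunct family of $t$ subsets of $V$. Set
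\[
s=\lceil r/2\rceil,\qquad k=w+\lfloor r/2\rfloor,\qquad D=s\binom kw,\qquad m=\lceil 2t/D\rceil .
\]
Then at least half of the $w$-subsets of $V$ are intersections of at most $m$ members of $\cQ$.
\end{lemma}

\begin{proof}
Call a $w$-set \emph{bad} if it is not such an intersection. Note that $k\le n$, and fix any $k$-set $K\subseteq V$. We claim that for each bad $A\subseteq K$, more than $sm$ members $Q\in\cQ$ satisfy $Q\cap K=A$.

Suppose not, and split these members into at most $s$ non-empty groups of size at most $m$. The intersection of each group contains $A$ but is not equal to $A$, so we can choose a vertex outside $A$ from it. Let $B$ consist of the chosen vertices together with $K\setminus A$. Then $B$ is disjoint from $A$, and $|B|\le s+k-w=r$. Every $Q\in\cQ$ that contains $A$ meets $B$: either it meets $K\setminus A$, or it belongs to a group and contains the vertex chosen for that group. This is impossible in a $(w,r)$-disjunct family, which proves the claim.

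Each member of $\cQ$ has only one intersection with $K$. Hence the number of bad subsets of $K$ is at most $t/(sm)\le\frac12\binom kw$. Averaging over all $k$-sets $K$ shows that at most half of the $w$-subsets of $V$ are bad.
\end{proof}

It remains to count the descriptions.

\begin{lemma}\label{lem:disjunct}
Fix $w\ge1$. In the setting of Lemma~\ref{lem:half},
\[
t=\Omega\left(\min\left\{n^w,\frac{r^{w+1}\log n}{\log(r+1)}\right\}\right).
\]
\end{lemma}

\begin{proof}
If $m=1$, then Lemma~\ref{lem:half} gives $t\ge\frac12\binom nw=\Omega(n^w)$. Otherwise $2t/D>1$, and so $2t/D\le m\le4t/D$. By Lemma~\ref{lem:half} and the binomial theorem,
\[
\frac n2\le\frac12\binom nw\le\sum_{i\le m}\binom ti\le D^m\left(1+\frac1D\right)^t\le D^me^{m/2}\le(2D)^m .
\]
Therefore
\[
t\ge\frac{Dm}{4}\ge\frac{D\log(n/2)}{4\log(2D)},
\]
and the result follows because $D=\Theta(r^{w+1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coverfree}]
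We may assume that $n\ge2w$, since otherwise the claimed bound is at most a constant and $t(n,w,r)\ge1$. Let $\{F_v:v\in V\}$ be a $(w,r)$-cover-free family on a ground set of size $t$. For each element $x$ of the ground set, let $Q_x=\{v\in V:x\in F_v\}$. This set contains $A$ and avoids $B$ exactly when $x\in\bigcap_{v\in A}F_v\setminus\bigcup_{v\in B}F_v$. So the sets $Q_x$ form a $(w,r)$-disjunct family with at most $t$ members, and Lemma~\ref{lem:disjunct} applies.
\end{proof}

\section{Deterministic non-adaptive algorithms}\label{sec:deterministic}

The link between queries and disjunct families was found in \cite{KOT25,MS25}, using graphs in which two vertices have large degree. One such vertex is enough for our purposes.

\begin{lemma}\label{lem:stars}
If a deterministic non-adaptive algorithm reconstructs every star with at most $\Delta$ edges, then its queries form a $(2,\Delta-1)$-disjunct family.
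\end{lemma}

\begin{proof}
Let $u,v\in V$ be distinct, and let $B\subseteq V\setminus\{u,v\}$ have size at most $\Delta-1$. Consider the two stars with centre $u$ whose sets of leaves are $B$ and $B\cup\{v\}$. On either star, the oracle can reply to $Q$ with $Q$ if this set is independent, and with $Q\setminus\{u\}$ if it is not. The algorithm tells the two stars apart, so one of its queries is independent in exactly one of them. This query contains $u$ and $v$ and avoids $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deterministic}]
Combine Lemma~\ref{lem:stars} with Lemma~\ref{lem:disjunct} for $w=2$ and $r=\Delta-1$.
\end{proof}

\section{Randomised algorithms}\label{sec:randomised}

One construction serves for both randomised bounds. Let
\[
k=\lceil\Delta/2\rceil,\qquad q=\lfloor n/k\rfloor,\qquad N=q^k .
\]
Since $k\le n/2$, we have $q\ge2$. Thus $N\ge4$, as either $k\ge2$ or $q=n$. Also $q^2>q+1>n/\Delta$, and so
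\begin{equation}\label{eq:size}
k\log N=k^2\log q\ge\tfrac18\Delta^2\log(n/\Delta).
\end{equation}

Fix a set $K\subseteq V$ of size $k$, and $k$ disjoint \emph{blocks} of size $q-1$ in $V\setminus K$. For a non-empty set $U\subseteq K$, let $\cG_U$ consist of the graphs obtained from the empty graph by joining each $u\in U$ to all other vertices of $K$ and to at most one vertex of each block. These graphs have maximum degree at most $2k-1\le\Delta$, and there are exactly $N^{|U|}$ of them. Call a query $Q$ \emph{useful for $U$} if $\varnothing\ne Q\cap K\subseteq U$.

\begin{lemma}\label{lem:count}
There is an oracle for $\cG_U$ against which any deterministic algorithm that makes at most $s$ useful queries reconstructs at most $(|U|+1)^s$ graphs of $\cG_U$.
\end{lemma}

\begin{proof}
Fix an ordering of $U$. The oracle replies to $Q$ with $Q\setminus U$, together with the first vertex of $Q\cap U$ that has no neighbour in $Q\setminus U$, if there is one. This is a maximal independent set of $G[Q]$ because $V\setminus U$ is independent and $U$ is a clique.

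A query that is not useful either avoids $U$ or meets $K\setminus U$, and in both cases the reply is $Q\setminus U$ for every graph in $\cG_U$. A useful query has at most $|U|+1$ possible replies. So the decision tree of the algorithm has at most $(|U|+1)^s$ leaves, and each leaf outputs one graph.
\end{proof}

To apply this to a randomised algorithm, we fix its random bits and then average over them, as in Yao's principle \cite{Y77}.

\subsection{Randomised adaptive algorithms}

Taking $U$ as large as possible gives the clique argument of Michel and Scott.

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
Apply Lemma~\ref{lem:count} with $U=K$. For every choice of random bits, the algorithm reconstructs at most $(k+1)^t$ of the $N^k$ graphs in $\cG_K$. On average it reconstructs at least half of them, so $(k+1)^t\ge N^k/2\ge N^{k/2}$. As $k+1\le\Delta$, it follows from \eqref{eq:size} that
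\[
t\ge\frac{k\log N}{2\log(k+1)}\ge\frac{\Delta^2\log(n/\Delta)}{16\log\Delta}.\qedhere
\]
\end{proof}

\subsection{Randomised non-adaptive algorithms}

Taking $U$ to be a single vertex gives a family of stars. A non-adaptive algorithm has to prepare for all $k$ possible centres, and each of its queries helps with at most one of them.

\begin{proof}[Proof of Theorem~\ref{thm:nonadaptive}]
For $u\in K$, let $t_u$ be the number of queries $Q$ with $Q\cap K=\{u\}$. These numbers depend only on the random bits, and $\sum_{u\in K}t_u\le t$. So we can fix $u\in K$ with $\ex(t_u)\le t/k$.

Apply Lemma~\ref{lem:count} with $U=\{u\}$. For every choice of random bits, the proportion of $\cG_{\{u\}}$ that the algorithm reconstructs is at most
\[
\min\left\{1,\frac{2^{t_u}}{N}\right\}\le\frac1N+\frac{t_u}{\log N}.
\]
This inequality is clear for $t_u=0$ and for $t_u\ge\log N$, and it holds in between by the convexity of $2^x$. Taking expectations gives $\frac12\le\frac14+t/(k\log N)$. By \eqref{eq:size},
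\[
t\ge\frac{k\log N}{4}\ge\frac{\Delta^2\log(n/\Delta)}{32}.\qedhere
\]
\end{proof}

\section{Open problems}\label{sec:open}

Our proofs leave the gaps between the known upper and lower bounds unchanged. For deterministic non-adaptive algorithms, the missing factor of $\log\Delta$ corresponds to an old gap for cover-free families, which is also raised in \cite{MS25}. In Section~\ref{sec:coverfree}, this factor is the cost of naming one of the $m$ sets in a description.

\begin{problem}
Can the denominator $\log(r+1)$ in Theorem~\ref{thm:coverfree} be removed?
\end{problem}

We used only stars to prove Theorems~\ref{thm:nonadaptive} and~\ref{thm:deterministic}. They cannot give Theorem~\ref{thm:adaptive}, because the adaptive algorithm of Angluin and Chen \cite{AC08} learns a graph with at most $\Delta$ edges in $\cO(\Delta\log n)$ queries. With the clique we lose a factor of $\log\Delta$, since the oracle has to name one of its vertices. We do not know whether another family of graphs avoids this loss.

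\begin{problem}
Does the bound of Theorem~\ref{thm:nonadaptive} also hold for adaptive algorithms?
\end{problem}

\end{document}
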